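\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{Thm:GP}}
\newtheorem*{thmB}{Theorem \ref{Thm:Binary}}
\newtheorem*{thmC}{Theorem \ref{Thm:Hyper}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\demb}{\mathrm{DEmb}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\brd}{\mathrm{BRD}}
\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\bA}{\mathbf{A}}
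\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}
\title{Infinite-dimensional Ramsey theory for recurrent big Ramsey structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Galvin--Prikry theorem for every recurrent big Ramsey structure, in a finite relational language, of a \fr structure. No assumption is made on the arities or on the kind of amalgamation. When the \fr structure is binary, the theorem extends to Souslin-measurable colorings, and the big Ramsey structure can be chosen so that its full monoid of self-embeddings is a topological Ramsey space. This generalizes the main theorem of Dobrinen and Zucker \cite{DZ} and answers one of their questions. For the generic $3$-uniform hypergraph, we show that Ellentuck's theorem fails for every such big Ramsey structure.
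\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{Ramsey}, every finite coloring of the $m$-element subsets of $\omega$ is constant on the $m$-element subsets of some infinite set. For colorings of infinite sets the corresponding statement contradicts the axiom of choice, and infinite-dimensional Ramsey theory asks how much regularity is needed to restore it. Nash-Williams \cite{NW} treated clopen sets, Galvin and Prikry \cite{GP} Borel sets, and Silver \cite{Silver} analytic sets. Ellentuck \cite{Ellentuck} then found the exact condition for a set to be completely Ramsey, namely the Baire property in a certain finer topology. His theorem covers the \emph{Souslin-measurable} sets, which form the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation.

We are concerned with versions of these theorems in which $\omega$ is replaced by a \emph{\fr structure} $\bK$, that is, a countably infinite ultrahomogeneous relational structure. Write $\emb(\bA,\bB)$ for the set of embeddings of $\bA$ into $\bB$, with the topology of pointwise convergence. For a finite $\bA\subseteq\bK$, the \emph{big Ramsey degree} $\brd(\bA,\bK)$ is the least $t$ such that each finite coloring of $\emb(\bA,\bK)$ takes at most $t$ values on $e\circ\emb(\bA,\bK)$ for some $e\in\emb(\bK,\bK)$. These degrees usually exceed $1$, so a Ramsey theorem can only be expected after expanding $\bK$. An expansion $\bK^*$ colors each member of $\emb(\bA,\bK)$ by the expansion it induces on $\bA$. Following Zucker \cite{Zucker}, we call $\bK^*$ a \emph{big Ramsey structure} if for every finite $\bA\subseteq\bK$ this coloring has exactly $\brd(\bA,\bK)<\infty$ colors, all of which appear in every copy of $\bK$ inside $\bK$. The expansion is \emph{recurrent} if every copy of $\bK$ inside $\bK$ contains a copy of $\bK^*$. The \emph{Ellentuck topology} on $M=\emb(\bK^*,\bK^*)$ has as a base the sets $\{g\circ h: h\in M,\ h|_F=\id_F\}$, where $g\in M$ and $F$ is finite.

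Kechris, Pestov, and Todorcevic \cite{KPT} asked for an infinite-dimensional Ramsey theory of \fr structures; see also \cite[Problem~6.6.1]{Exact}. Dobrinen proved Galvin--Prikry theorems for the Rado graph \cite{DRado} and for binary structures with SDAP$^+$, along with an Ellentuck theorem for structures resembling the rationals \cite{DSDAP}. The work closest to ours is that of Dobrinen and Zucker \cite{DZ} on finitely constrained binary free amalgamation classes, whose recurrent big Ramsey structures are the \emph{diaries} of \cite{Exact}. They prove the Ramsey theorem for Souslin-measurable colorings of diary embeddings \cite[Theorem~7.4]{DZ}. They also obtain Ellentuck's theorem for a submonoid of the self-embeddings of a particular diary, and ask whether some diary satisfies the Ramsey theorem for all colorings of its full monoid with the Ellentuck Baire property \cite[Question~8.3]{DZ}. More recently, Todorcevic and Unger \cite{TU} gave an elementary construction of a topological Ramsey space of copies of the rationals and built Ramsey spaces of subsets of trees with a fixed embedding type, extending \cite[Chapter~6]{Todorcevic}. Further tree theorems appear in \cite{Successor}, and transfer principles between Ramsey spaces are studied in \cite{UY}.

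The Ramsey theorems in these works begin with an explicit description of the objects as trees, and then establish a pigeonhole principle adapted to those trees. This leaves two general problems.
\begin{quote}
Does the finite-dimensional Ramsey theory of a \fr structure already imply its infinite-dimensional Ramsey theory?
\end{quote}
\begin{quote}
When does the space of all self-embeddings of a big Ramsey structure satisfy Ellentuck's theorem?
\end{quote}
Our first theorem answers the first question for Borel colorings, whenever the finite-dimensional theory is described by a recurrent expansion in a finite language.

\begin{thmA}
Let $\bK$ be a \fr structure and $\bK^*$ a recurrent big Ramsey structure for $\bK$ in a finite relational language. Let $\Theta$ be any structure which embeds into $\bK^*$. For every finite Borel coloring of $\emb(\Theta,\bK^*)$, some $h\in\emb(\bK^*,\bK^*)$ makes $h\circ\emb(\Theta,\bK^*)$ monochromatic.
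\end{thmA}

Among recurrent expansions in finite languages, the conclusion characterizes the big Ramsey structures; this follows from \cite[Proposition~2.7]{DZ} by taking $\Theta$ finite. Call a language \emph{binary} if its symbols have arity at most two. In the next theorem this restriction is placed only on $\bK$, not on $\bK^*$.

\begin{thmB}
In the setting of Theorem~\ref{Thm:GP}, suppose that the language of $\bK$ is binary.
\begin{enumerate}
\item The conclusion of Theorem~\ref{Thm:GP} holds for all finite Souslin-measurable colorings.
\item There is a recurrent big Ramsey structure $\bD$ for $\bK$, bi-embeddable with $\bK^*$, such that $\emb(\bD,\bD)$ is a topological Ramsey space. That is, a subset is completely Ramsey iff it has the Baire property in the Ellentuck topology, and Ramsey null iff it is meager in that topology.
\end{enumerate}
\end{thmB}

Theorem~7.4 of \cite{DZ} is the case of part (1) in which $\bK$ is the limit of a finitely constrained free amalgamation class and $\Theta$ codes $\bK$. Part (2) goes beyond \cite{DZ} already for those classes, where it answers the first part of their Question~8.3 (Corollary~\ref{Cor:Diary}). An example without free amalgamation is the generic partial order. The poset-diaries of \cite{Poset} give it a recurrent big Ramsey structure, and a finite language suffices because each event that they record involves at most two vertices. Other examples are surveyed in \cite{HZ}.

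The restriction on arities cannot be removed from part (2).

\begin{thmC}
The generic $3$-uniform hypergraph has a recurrent big Ramsey structure in a finite relational language. For every such structure $\bH^*$, the monoid $S=\emb(\bH^*,\bH^*)$ has an Ellentuck-open subset which neither contains nor avoids any set $g\circ S$ with $g\in S$.
\end{thmC}

Thus the Galvin--Prikry theorem holds for these spaces while Ellentuck's theorem does not. We do not know whether part (1) of Theorem~\ref{Thm:Binary} holds in all arities.

In Sections~\ref{Sec:Canon} and~\ref{Sec:Local} we use ultrahomogeneity to find a copy of $\bK$ on which the finite-dimensional Ramsey theorem holds over every initial segment. Such a copy carries an intrinsic notion of finite approximation, which takes the place of a coding tree. Section~\ref{Sec:Borel} proves Theorem~\ref{Thm:GP} without any form of Todorcevic's amalgamation axiom \textbf{A.3(2)}; the main step is a rank argument reducing open colorings to clopen ones. In Section~\ref{Sec:Binary} we derive a weak form of \textbf{A.3(2)} from the amalgamation property of a binary \fr class and prove Theorem~\ref{Thm:Binary}. Section~\ref{Sec:Opt} contains Theorem~\ref{Thm:Hyper} and two questions.

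\section{Canonizing expansions}\label{Sec:Canon}

From now on all languages are finite and relational. We identify $n$ with $\{0,\dots,n-1\}$, write composition as juxtaposition, and apply maps to tuples coordinatewise. Fix a \fr $\cL$-structure $\bK$ with universe $K$. A \emph{copy} is the image of a member of $\emb(\bK,\bK)$. The theory of $\bK$ is $\omega$-categorical and eliminates quantifiers \cite{Hodges}. Hence finite sets have finite algebraic closures, and copies, being elementary substructures, are algebraically closed.

Let $\bK^*$ be an expansion of $\bK$, and let $r\geq2$ bound the arities of its language. Unless $\cL$ is mentioned, \emph{type} means quantifier-free type in the expanded language, including equality. For a finite set $F$, write $\bar x\equiv_F\bar y$ if the tuples $\bar x$ and $\bar y$ have the same type over $F$. There are finitely many types over $F$ of each length, and the type of a tuple is determined by the types of its subtuples of length $r$, repetitions being allowed.

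A coloring of $j$-tuples is \emph{canonical over $F$} if it is constant on each $\equiv_F$-class. Finitely many colorings can always be treated as one: regard them as colorings of tuples of a common length and take their product. If the product is canonical, then so is each factor, as one sees by padding tuples with repeated entries.

\begin{defin}
The expansion $\bK^*$ is \emph{canonizing} if for every $j$ and every finite coloring $c$ of $K^j$, there is $e\in\emb(\bK,\bK)$ such that $ce$ is canonical over $\emptyset$.
\end{defin}

The following observation is contained in the proof of \cite[Proposition~2.4]{DZ}.

\begin{lemma}\label{Lem:BRS}
Every recurrent big Ramsey structure is canonizing.
\end{lemma}

\begin{proof}
The $j$-tuples from $K$ correspond to embeddings of finitely many finite structures $\bA$. Color each tuple by its $c$-color together with its type, and pass to a copy $X$ on which the embeddings of each $\bA$ receive at most $\brd(\bA,\bK)$ colors. That many types appear in $X$, so on $X$ the type determines the $c$-color. By recurrence, there is $e\in\emb(\bK^*,\bK^*)$ with image in $X$.
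\end{proof}

For the rest of this section, $\bK^*$ is canonizing. The next lemma is a big Ramsey analogue of the theorem of Bodirsky, Pinsker, and Tsankov \cite{BPT} that naming constants preserves the Ramsey property. Our use of maps that act on types also comes from their theory of canonical functions.

\begin{lemma}\label{Lem:Constants}
Let $Y$ be a copy, $F\subseteq Y$ a finite set, and $c$ a finite coloring of $Y^j$. There is $e\in\emb(\bK,\bK)$ such that $\im(e)\subseteq Y$, $e|_F=\id_F$, and $ce$ is canonical over $F$.
\end{lemma}

\begin{proof}
Let $\bar a$ enumerate $F$. By ultrahomogeneity, for each $\cL$-embedding $f\colon F\to K$ there is an $\cL$-isomorphism $g_f\colon K\to Y$ with $g_ff=\id_F$. Put $c'(f\bar a,\bar x)=c(g_f\bar x)$, and give all other $(|F|+j)$-tuples one new color. Choose $e_0\in\emb(\bK,\bK)$ with $c'e_0$ canonical over $\emptyset$. Let $f=e_0|_F$ and $e=g_fe_0$. Then $e$ fixes $F$ pointwise, and $c(e\bar x)=c'(e_0\bar a,e_0\bar x)$ depends only on the type of $(\bar a,\bar x)$.
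\end{proof}

\begin{defin}
A copy $X$ containing a finite set $F$ is \emph{good over $F$} if for every copy $Y$ with $F\subseteq Y\subseteq X$ and every finite coloring $c$ of some $Y^j$, there is an embedding $h\colon X\to Y$ of the structures induced by $\bK^*$ such that $h|_F=\id_F$ and $ch$ is canonical over $F$.
\end{defin}

If $X$ is good over $F$, then so is every copy between $F$ and $X$, since $h$ can be restricted. For $F=\emptyset$, the following argument is essentially the one by which Hubi\v cka and Zucker obtain recurrent big Ramsey structures \cite[Section~3]{HZ}.

\begin{lemma}\label{Lem:Good}
Every copy $X$ containing a finite set $F$ contains a copy which is good over $F$.
\end{lemma}

\begin{proof}
Choose a copy $X'$ with $F\subseteq X'\subseteq X$ for which the set $\Sigma$ of types over $F$ of $r$-tuples from $X'$ is as small as possible. Let $Y$ be a copy with $F\subseteq Y\subseteq X'$, and let $c$ be a finite coloring of $Y^j$. Apply Lemma~\ref{Lem:Constants} to $c$ together with the coloring of $r$-tuples by their types over $F$. We obtain an $\cL$-embedding $e\colon K\to Y$, fixing $F$ pointwise, such that $ce$ is canonical over $F$ and $\bar x\equiv_F\bar y$ implies $e\bar x\equiv_Fe\bar y$.

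Thus $e$ induces a map from $\Sigma$ to itself. It is onto by minimality, because $e[X']$ is a copy between $F$ and $X'$. Choose $p\geq1$ so that the $p$-th power of this permutation is the identity. Then $h=e^p|_{X'}$ preserves types over $F$ and maps into $Y$, and $ch=(ce)e^{p-1}|_{X'}$ is canonical over $F$.
\end{proof}

\begin{cor}\label{Cor:Exists}
The structure induced on a copy which is good over $\emptyset$ is, up to isomorphism, a recurrent big Ramsey structure for $\bK$. In particular, every \fr structure with a canonizing expansion has a recurrent big Ramsey structure in a finite language.
\end{cor}

\begin{proof}
The induced structure is a recurrent expansion in a finite language, and all of its finite substructures have big Ramsey degree $1$ in it. Such an expansion is a big Ramsey structure by \cite[Proposition~2.7]{DZ}.
\end{proof}

\section{Locally Ramsey structures}\label{Sec:Local}

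The identity can be an isolated point of $\emb(\bK^*,\bK^*)$, even when $\bK$ is the Rado graph \cite[Subsection~8.3]{DZ}. Fusion arguments therefore require a well-chosen copy.

\subsection{Construction}

For a structure $\bD$ with universe $\omega$, write $M=\emb(\bD,\bD)$ and $M_n=\{h\in M:h|_n=\id_n\}$. The symbol $\equiv_n$ refers to types in $\bD$ over the set $n$, and $r\geq 2$ again bounds the arities.

\begin{defin}
A structure $\bD$ with universe $\omega$ is \emph{locally Ramsey} if
\begin{itemize}
\item the usual order of $\omega$ is quantifier-free definable in $\bD$ without parameters, and
\item for all $n,j$ and every finite coloring $c$ of $\omega^j$, there is $h\in M_n$ with $ch$ canonical over $n$.
\end{itemize}
If the $\cL$-reduct of $\bD$ is isomorphic to $\bK$, we call $\bD$ \emph{locally recurrent} if, for all $n$, every copy of $\bK$ in $\bD$ which includes $\{0,\dots,n-1\}$ includes the image of a member of $M_n$.
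\end{defin}

\begin{theorem}\label{Thm:Local}
Every recurrent big Ramsey structure $\bK^*$ for $\bK$ is bi-embeddable with one which is locally Ramsey and locally recurrent.
\end{theorem}

\begin{proof}
By Lemmas~\ref{Lem:BRS} and~\ref{Lem:Good}, there is a copy $X_0$ which is good over $\emptyset$. Take any order $<_0$ of type $\omega$ on $X_0$, view it as a coloring of pairs, and make it canonical by some $h\colon X_0\to X_0$. Setting $x<y$ iff $hx<_0hy$ gives a quantifier-free definable order of type $\omega$ on $X_0$.

We choose points $x_0<x_1<\cdots$ and copies $X_0\supseteq X_1\supseteq\cdots$ so that $x_n\in X_n$ and $X_n$ is good over $F_n=\{x_i:i<n\}$. Once $x_n$ is chosen, Lemma~\ref{Lem:Good} supplies $X_{n+1}$. It remains to choose the points so that they form a copy.

Write $K$ as the union of a chain of finite sets $B_0\subseteq B_1\subsetneq B_2\subsetneq\cdots$, where $B_0=\emptyset$, $B_1=\acl(\emptyset)$, each $B_i$ with $i\geq1$ is algebraically closed, and no algebraically closed set lies strictly between consecutive terms. Then $B_{i+1}\subseteq\acl(B_i\cup\{b\})$ for every $b\in B_{i+1}\setminus B_i$. Suppose that $F_n$ is the image of an $\cL$-embedding $f_i$ of $B_i$. Extend $f_i$ to an $\cL$-embedding $f_{i+1}\colon B_{i+1}\to X_n$ whose new values lie above all of $F_n$. For $i=0$ the last condition is vacuous. For $i\geq1$ it can be met by Neumann's separation lemma \cite[Section~4.2]{Hodges}: only finitely many points must be avoided, and the group of $\cL$-automorphisms of $X_n$ fixing $F_n$ pointwise has no finite orbit outside $F_n$. Let $x_n,x_{n+1},\dots$ list the new values in increasing order. All of them lie in $\acl(F_{n+1})$, so they belong to each of the copies chosen along the way.

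Now $D=\{x_n:n<\omega\}$ is the image of $\bigcup_if_i$, so it is a copy. Since $F_n\subseteq D\subseteq X_n$, it is good over every $F_n$. After identifying $x_n$ with $n$, the induced structure $\bD$ is locally Ramsey and locally recurrent. It is a recurrent big Ramsey structure by Corollary~\ref{Cor:Exists}, and $\bK^*$ embeds into it by recurrence.
\end{proof}

\subsection{Cells}

In this subsection $\bD$ is any locally Ramsey structure. Note that members of $M$ are increasing functions.

\begin{lemma}\label{Lem:Move}
For each $n$ there is $n^+\geq n$ such that $\{h(n^+):h\in M_n\}$ is unbounded.
\end{lemma}

\begin{proof}
There are $x<y$ with $x\equiv_ny$, and necessarily $x\geq n$. If $h\in M_n$ makes the coloring $z\mapsto\min(z,N)$ canonical over $n$, then $h(x)\geq N$. Take $n^+=x$.
\end{proof}

An embedding may skip many points, and these could in principle distinguish tuples in its image. The next lemma shows that they distinguish nothing new.

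\begin{lemma}\label{Lem:Definable}
Whether $\bar x\equiv_{z+1}\bar y$ holds depends only on the type of $(z,\bar x,\bar y)$ over $\emptyset$. In particular, for $g\in M$ we have $\bar x\equiv_{z+1}\bar y$ iff $g\bar x\equiv_{g(z)+1}g\bar y$.
\end{lemma}

\begin{proof}
It suffices to consider $r$-tuples. Color $(z,\bar x,\bar y)$ by the truth value of $\bar x\equiv_{z+1}\bar y$, and let $h\in M$ make this coloring canonical over $\emptyset$. Define
\[
\bar x\sim_z\bar y\iff h\bar x\equiv_{h(z)+1}h\bar y.
\]
This condition depends only on the type of $(z,\bar x,\bar y)$. The equivalence relation $\sim_z$ has finitely many classes, and it refines $\equiv_{z+1}$ because $h$ is an embedding which maps $z+1$ into $h(z)+1$.

Conversely, let $m\in M_{z+1}$ make the coloring by $\sim_z$-classes canonical over $z+1$. If $\bar x\equiv_{z+1}\bar y$, then $m\bar x\sim_zm\bar y$. Since $(z,m\bar x,m\bar y)$ and $(z,\bar x,\bar y)$ have the same type, $\bar x\sim_z\bar y$. Hence the two relations coincide.
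\end{proof}

Fix an infinite structure $\Theta$ which embeds into $\bD$. The formula defining the order of $\bD$ orders $\Theta$ in type $\omega$, so we take the universe of $\Theta$ to be $\omega$ with this order. Then $\cR=\emb(\Theta,\bD)$ is a closed set of increasing functions in $\omega^\omega$, on which $M$ acts continuously from the left. For $\eta,\zeta\in\cR$, write $\eta\equiv_n\zeta$ if $\eta\bar u\equiv_n\zeta\bar u$ for all tuples $\bar u$.

\begin{defin}
For $\eta\in\cR$, put $d_0(\eta)=0$ and $d_k(\eta)=\eta(k-1)+1$ for $k\geq1$. The \emph{cell} of $\eta$ of \emph{length} $k$ is
\[
[\eta]_k=\{\zeta\in\cR:\zeta\equiv_{d_k(\eta)}\eta\},
\]
and its \emph{depth} is $d_k(\eta)$. A cell $C$ always comes with its length $\lh(C)$. The \emph{basic sets} are the sets $gC$ with $g\in M$ and $C$ a cell.
\end{defin}

All members of $[\eta]_k$ agree with $\eta$ on $k$. It follows that the cells of length $k$ partition $\cR$, and that these partitions become finer as $k$ grows. We have $\lh(C)\leq\depth(C)$, and the only cell of length $0$ is $\cR$. When $\Theta=\bD$, we have $\cR=M$ and $[\id]_k=M_k$. Cells play the role of the finite initial subtrees used in \cite{DZ} and \cite{TU}.

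\begin{lemma}\label{Lem:Cells}
\begin{enumerate}
\item For each $k$ there is $N_k$ such that $\eta|_{N_k}$ determines $[\eta]_k$. In particular, cells are clopen.
\item There are finitely many cells of each depth.
\item For $g\in M$ and $\eta,\zeta\in\cR$, we have $g\zeta\in[g\eta]_k$ iff $\zeta\in[\eta]_k$.
\item If $C$ is a cell and $h\in M_{\depth(C)}$, then $hC\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Length $0$ is trivial, so let $k\geq1$. By Lemma~\ref{Lem:Definable}, the equivalence relation on $r$-tuples given by $\eta\bar u\equiv_{d_k(\eta)}\eta\bar v$ is the same for all $\eta\in\cR$. It has finitely many classes; choose $N_k\geq k$ so that each class contains a tuple with entries below $N_k$. Then $[\eta]_k$ is determined by $d=d_k(\eta)$ and the type of the tuple $\eta|_{N_k}$ over $d$. This proves (1), and also (2), since $k\leq d$. Either side of (3) implies $\zeta(k-1)=\eta(k-1)$, and then the equivalence follows from Lemma~\ref{Lem:Definable}. For (4), members of $M_d$ preserve types over $d$.
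\end{proof}

By (3), each basic set $gC$ lies in a unique cell of length $\lh(C)$.

\section{Borel colorings without amalgamation}\label{Sec:Borel}

We keep the locally Ramsey structure $\bD$ and the space $\cR$. A set is \emph{$\fX$-monochromatic} if it is contained in $\fX$ or disjoint from $\fX$.

\begin{defin}
A set $\fX\subseteq\cR$ is \emph{completely Ramsey} if for every $g\in M$ and every cell $C$, there is $h\in M_{\depth(C)}$ such that $ghC$ is $\fX$-monochromatic. It is \emph{Ramsey null} if $h$ can always be chosen with $ghC\cap\fX=\emptyset$.
\end{defin}

These are the notions of \cite{Todorcevic}, with cells as the finite approximations. If $\fX$ is completely Ramsey, then so is $g^{-1}\fX=\{\eta\in\cR:g\eta\in\fX\}$ for each $g\in M$. A completely Ramsey set which contains no basic set is Ramsey null.

\begin{lemma}[Fusion]\label{Lem:Fusion}
Fix $n$. For each cell $B$ of depth $b\geq n$, let $\cD_B\subseteq M_n$ satisfy $\cD_BM_b\subseteq\cD_B$ and meet $hM_b$ for every $h\in M_n$. Then the sets $\cD_B$ have a common member.
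\end{lemma}

\begin{proof}
Let $h_n=\id$. Given $h_b$, treat the finitely many cells $B$ of depth $b$ in turn to find $h_{b+1}\in h_bM_b$ which lies in all the corresponding $\cD_B$. The sequence converges pointwise to some $h\in M_n$. Each $h_{b+1}M_b$ is closed and contains all later terms, so it contains $h$.
\end{proof}

\begin{prop}\label{Prop:Clopen}
Clopen subsets of $\cR$ are completely Ramsey.
\end{prop}

\begin{proof}
Let $\fX$ be clopen. Call a cell $A$ \emph{tame} if whenever $g\in M$ and $C$ is a cell with $\lh(C)=\lh(A)$ and $gC\subseteq A$, there is $h\in M_{\depth(C)}$ such that $ghC$ is $\fX$-monochromatic. We must show that every cell is tame.

Suppose that $A$ has length $k$ and that all cells of length $k+1$ inside $A$ are tame. We check that $A$ is tame. Let $gC\subseteq A$, where $C$ has length $k$ and depth $d$. If $B\subseteq C$ is a cell of length $k+1$ and $h\in M_d$, then $ghB\subseteq gC\subseteq A$, so $ghB$ lies in a tame cell of length $k+1$. By Lemma~\ref{Lem:Fusion}, there is therefore $h_0\in M_d$ such that $gh_0B$ is $\fX$-monochromatic for every such $B$. For $\zeta\in C$, whether $gh_0\zeta\in\fX$ now depends only on $\zeta|_{N_{k+1}}$. Extend this to a $2$-coloring of all $N_{k+1}$-tuples, and let $h_1\in M_d$ make it canonical over $d$. The tuples $\zeta|_{N_{k+1}}$ with $\zeta\in C$ all have the same type over $d$, and $h_1C\subseteq C$. Hence $gh_0h_1C$ is $\fX$-monochromatic.

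If some cell were not tame, we would thus obtain a decreasing sequence of non-tame cells with lengths tending to infinity. These are nonempty closed sets with vanishing diameters, so they shrink to a point of $\cR$. Since $\fX$ is clopen, one of them is $\fX$-monochromatic and hence tame, a contradiction.
\end{proof}

The usual proof for open sets needs \textbf{A.3(2)}, or the weakening of it in \cite{DZ}, to show that rejection passes to subcopies. We instead show that an open set which cannot be avoided has a clopen subset which cannot be avoided. The functions below are a variant of the Schreier families of \cite{AA}; for another use of a well-founded tree of attempts to avoid an open set, see \cite{Avigad}.

For each countable ordinal $\alpha>0$, fix a surjection $i\mapsto\alpha_i$ from $\omega$ onto $\alpha$. Fix numbers $n^+$ as in Lemma~\ref{Lem:Move}. Define $\varphi_{\alpha,n}\colon\omega^\omega\to\omega$ recursively by
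\[
\varphi_{0,n}(x)=n,\qquad \varphi_{\alpha,n}(x)=\max_{i\leq x(n^+)}\varphi_{\alpha_i,\,n^++1}(x)\quad(\alpha>0).
\]
By induction on $\alpha$, each $\varphi_{\alpha,n}$ is continuous, is at least $n$, and is nondecreasing with respect to the pointwise order on $\omega^\omega$.

\begin{prop}\label{Prop:Open}
Let $\fX\subseteq\cR$ be open and let $C$ be a cell of depth $d$. If $\fX$ meets $hC$ for every $h\in M_d$, then so does some clopen subset of $\fX$. Consequently, open sets are completely Ramsey.
\end{prop}

\begin{proof}
Let $\cO$ be the set of finite sequences all of whose extensions in $\cR$ belong to $\fX$. For $h\in M_d$, let $\ell(h)$ be the least $\ell$ for which there are $\zeta\in C$ and $j<\omega$ with $\zeta[j]\subseteq\ell$ and $(h\zeta)|_j\in\cO$. It exists by hypothesis, and whether $\ell(h)\leq n$ depends only on $h|_n$. Since $M_d$ is closed, the tree
\[
T=\{h|_n:h\in M_d,\ n<\ell(h)\}
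\]
has no infinite branch. Put $\rho(t)=0$ for $t\notin T$ and $\rho(t)=\sup_i(\rho(t^\frown i)+1)$ for $t\in T$. These are countable ordinals, and $\rho(t')<\rho(t)$ whenever $t'$ properly extends $t\in T$.

\begin{claim}
If $h\in M_d$, $n\geq d$, and $\rho(h|_n)<\alpha<\omega_1$, then $\ell(h')\leq\varphi_{\alpha,n}(h')$ for some $h'\in hM_n$.
\end{claim}

\begin{proof}[Proof of claim]
We use induction on $\alpha$. If $h|_n\notin T$, then $\ell(h)\leq n$ and we take $h'=h$. Otherwise, write $\rho(h|_n)=\alpha_i$ and choose $m\in M_n$ with $m(n^+)\geq i$. The sequence $(hm)|_{n^++1}$ properly extends $h|_n$, so its rank is less than $\alpha_i$. The induction hypothesis gives $h'\in hmM_{n^++1}$ with $\ell(h')\leq\varphi_{\alpha_i,n^++1}(h')$. As $h'(n^+)=hm(n^+)\geq i$, the right side is at most $\varphi_{\alpha,n}(h')$.
\end{proof}

Let $\alpha=\rho(\id_d)+1$ and $\varphi=\varphi_{\alpha,d}$. The set $\fY=\{\eta\in\cR:\eta|_{\varphi(\eta)}\in\cO\}$ is clopen and contained in $\fX$. Given $h\in M_d$, take $h'\in hM_d$ from the claim, and let $\zeta\in C$ and $j$ witness the definition of $\ell(h')$. Since $\zeta$ and $h'$ are increasing, $h'\zeta\geq h'$ pointwise. Hence
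\[
j\leq\ell(h')\leq\varphi(h')\leq\varphi(h'\zeta).
\]
The set $\cO$ is closed under extensions, so $h'\zeta\in\fY$. Also $h'\zeta\in hM_dC\subseteq hC$. This proves the first assertion.

By Proposition~\ref{Prop:Clopen}, some $hC$ with $h\in M_d$ is $\fY$-monochromatic, and it must be contained in $\fY$. So for any open $\fX$, some $h\in M_d$ makes $hC$ either disjoint from $\fX$ or contained in $\fX$. Applying this to the open sets $g^{-1}\fX$ proves the second assertion.
\end{proof}

\begin{theorem}\label{Thm:Borel}
The completely Ramsey subsets of $\cR$ form a $\sigma$-algebra containing the Borel sets, and the Ramsey null sets form a $\sigma$-ideal.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:Open}, only countable unions need attention. Let $\fX_i$, $i<\omega$, be completely Ramsey, let $g\in M$, and let $C$ be a cell of depth $d$. By Lemma~\ref{Lem:Fusion}, there is $h\in M_d$ such that $ghB$ is $\fX_i$-monochromatic whenever $\depth(B)\geq d$ and $i\leq\lh(B)$. Then $(gh)^{-1}\fX_i$ is a union of cells of length $\max(i,d)$. Thus $(gh)^{-1}\bigcup_i\fX_i$ is open, and Proposition~\ref{Prop:Open} gives $h'\in M_d$ such that $ghh'C$ is $\bigcup_i\fX_i$-monochromatic.

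If every $\fX_i$ is Ramsey null, the same fusion makes these sets $ghB$ disjoint from $\fX_i$. Then $gh\cR$ avoids $\bigcup_i\fX_i$.
\end{proof}

\begin{theorem}\label{Thm:GP}
Let $\bK$ be a \fr structure and $\bK^*$ a recurrent big Ramsey structure for $\bK$ in a finite relational language. Let $\Theta$ be any structure which embeds into $\bK^*$. For every finite Borel coloring of $\emb(\Theta,\bK^*)$, some $h\in\emb(\bK^*,\bK^*)$ makes $h\circ\emb(\Theta,\bK^*)$ monochromatic.
\end{theorem}

\begin{proof}
Take $\bD$ from Theorem~\ref{Thm:Local}, with embeddings $\iota\colon\bD\to\bK^*$ and $\beta\colon\bK^*\to\bD$. If $\chi$ is the given coloring, then $\eta\mapsto\chi(\iota\eta)$ is a Borel coloring of $\emb(\Theta,\bD)$. It is constant on $g\circ\emb(\Theta,\bD)$ for some $g\in M$. For finite $\Theta$ this holds because $\bD$ is locally Ramsey. For infinite $\Theta$, apply Theorem~\ref{Thm:Borel} to the cell of length $0$ and to each color class in turn. Now $h=\iota g\beta$ is as required.
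\end{proof}

\section{Ramsey spaces for binary languages}\label{Sec:Binary}

In this section $\cL$ is binary and $\bD$ is locally Ramsey and locally recurrent. We identify $\bK$ with the $\cL$-reduct of $\bD$, and write $E=\emb(\bK,\bK)$ and $E_n=\{e\in E:e|_n=\id_n\}$.

\subsection{A weak amalgamation property}

Call $e\in E$ \emph{$(a,b)$-canonical} if $\bar x\equiv_a\bar y$ implies $e\bar x\equiv_be\bar y$. It is enough to check this for $r$-tuples. We need three facts.
\begin{enumerate}
\item[(i)] For all $e\in E$ and $a,b<\omega$, there is $h\in M_a$ such that $eh$ is $(a,b)$-canonical. Indeed, color each $r$-tuple $\bar x$ by the type of $e\bar x$ over $b$.
\item[(ii)] If $e\in E_a$ is $(a,a)$-canonical, then $e^p\in M_a$ for some $p\geq1$. Indeed, by local recurrence $\im(e)$ realizes all types of $r$-tuples over $a$, so $e$ permutes this finite set of types.
\item[(iii)] Every $\theta\in M$ is $(k,d_k(\theta))$-canonical for all $k$, by Lemma~\ref{Lem:Definable}.
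\end{enumerate}

The next proposition says that each cell of $M$ has a member all of whose subcopies over the first $k$ points can be amalgamated with the ambient structure. It serves the purpose of the \textbf{A.3(2)}-generic embeddings, which are built level by level in \cite[Subsection~7.2]{DZ}.

\begin{prop}\label{Prop:Amalg}
Let $\theta\in M$, $k<\omega$, and $d=d_k(\theta)$. Put
\[
W=\{x<\omega:x\equiv_d\theta(y)\text{ for some }y<\omega\}.
\]
There is $\eta\in[\theta]_k$ such that for every $m\in M_k$, some $\sigma\in M_d$ satisfies $\sigma[W]\subseteq\im(\eta m)$.
\end{prop}

\begin{proof}
Write $\bar a=(0,\dots,d-1)$.

\emph{Step 1. There is a $(d,k)$-canonical $e\in E$ with $e\theta\in M_k$.} By ultrahomogeneity, choose $e_0\in E$ with $e_0\theta\in E_k$. Since $\theta[k]\subseteq d$, this property survives composing $e_0$ on the right with a member of $M_d$. So by (i) we may assume that $e_0$ is $(d,k)$-canonical. By (iii), $e_0\theta$ is $(k,k)$-canonical, and by (ii), $(e_0\theta)^p\in M_k$ for some $p\geq1$. Take $e=(e_0\theta)^{p-1}e_0$.

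If $x\equiv_d\theta(y)$ and $m\in M_k$, then $me(x)\equiv_ke(x)\equiv_ke\theta(y)\equiv_ky$. Applying (iii) gives
\begin{equation}\label{Eq:Types}
\theta me(x)\equiv_dx\qquad\text{for all }x\in W\text{ and }m\in M_k.
\end{equation}

\emph{Step 2. Amalgamation in the language $\cL$.} For each $\cL$-embedding $f\colon d\to\omega$, let $Y_f$ be the set of $y<\omega$ such that $(f\bar a,y)$ and $(\bar a,y)$ have the same $\cL$-type. Since types include equality, $\pi_f=f^{-1}\cup\id_{Y_f}$ is a well-defined injection. Since $\cL$ is binary, $\pi_f$ is a partial isomorphism of $\bK$. This is the only place where the arities matter.

Let $\mathbf N$ be an $\aleph_1$-saturated elementary extension of $\bK$. By quantifier elimination and saturation, each $\pi_f$ extends to an embedding $\pi'_f\colon\bK\to\mathbf N$. There are countably many $f$, so the substructure of $\mathbf N$ on $\omega\cup\bigcup_f\im(\pi'_f)$ is countable. Its finite substructures embed into $\bK$, so it has an embedding $\lambda$ into $\bK$ which fixes $d$ pointwise. Put $g_f=\lambda\pi'_f\in E$. Then $g_ff=\id_d$, and $g_f$ agrees with $\lambda$ on $Y_f$.

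For $m\in M_k$, let $f_m=(\theta me)|_d$ and $\tau_m=g_{f_m}\theta me$. Then $\tau_m\in E_d$. Let $x\in W$ and $y=\theta me(x)$. The tuple $(f_m\bar a,y)$ has the same $\cL$-type as $(\bar a,x)$, and hence, by \eqref{Eq:Types}, the same $\cL$-type as $(\bar a,y)$. So $y\in Y_{f_m}$, which shows that
\begin{equation}\label{Eq:Agree}
\tau_m|_W=(\lambda\theta me)|_W\qquad\text{for all }m\in M_k.
\end{equation}

\emph{Step 3. Recovering the expanded structure.} Color each $(d+r)$-tuple $(\bar u,\bar v)$ as follows. If $f\colon i\mapsto\theta(u_i)$ is an $\cL$-embedding of $d$, the color is the type of $g_f\theta\bar v$ over $d$. All other tuples receive one new color. Let $h\in M_k$ make this coloring canonical over $k$.

For $m\in M_k$ and an $r$-tuple $\bar x$, the type of $\tau_{hm}\bar x$ over $d$ is the color of $hm(e\bar a,e\bar x)$. This color is determined by the type of $(e\bar a,e\bar x)$ over $k$, independently of $m$. As $e$ is $(d,k)$-canonical, it is determined by the type of $\bar x$ over $d$. Thus the maps $\tau_{hm}$ are all $(d,d)$-canonical and act in the same way on types over $d$. By (ii), choose $q\geq1$ with $\tau_h^q\in M_d$, and put $\kappa=\tau_h^{q-1}$. It follows that
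\[
\sigma_m:=\kappa\tau_{hm}\in M_d\qquad\text{for every }m\in M_k.
\]

\emph{Step 4. The choice of $\eta$.} Let $\eta=\sigma_{\id}\theta$, which lies in $[\theta]_k$ by Lemma~\ref{Lem:Cells}(4). Since $\im(\theta)\subseteq W$, equation \eqref{Eq:Agree} gives $\eta=\kappa\lambda\theta he\theta$. Given $m\in M_k$, put $m'=e\theta m\in M_k$. By \eqref{Eq:Agree} again, $\sigma_{m'}$ agrees on $W$ with $\kappa\lambda\theta he\theta me=\eta me$. Hence $\sigma_{m'}[W]\subseteq\im(\eta m)$.
\end{proof}

We return to $\cR=\emb(\Theta,\bD)$ for an arbitrary infinite $\Theta$ which embeds into $\bD$.

\begin{defin}
Let $\fX\subseteq\cR$ and let $C$ be a cell. We say that $g\in M$ \emph{settles $C$ for $\fX$} if the following holds: whenever $m\in M$ and $B$ is a cell with $\lh(B)=\lh(C)$, $mB\subseteq C$, and $gmB\subseteq\fX$, we have $gC\subseteq\fX$.
\end{defin}

By Lemma~\ref{Lem:Cells}(4), if $g$ settles $C$ for $\fX$, then so does every member of $gM_{\depth(C)}$.

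\begin{lemma}\label{Lem:Settle}
For every $\fX\subseteq\cR$, every cell $C$, and every $g\in M$, some member of $gM_{\depth(C)}$ settles $C$ for $\fX$.
\end{lemma}

\begin{proof}
Let $d=\depth(C)$. We may assume that $g'C\not\subseteq\fX$ for all $g'\in gM_d$. Suppose that $\theta\in M$ and $\theta B\subseteq C$, where $B$ is a cell of the same length as $C$ and of depth $b$. Then $d_b(\theta)=d$, so $b\leq d$ and $A=[\theta]_b$ is a cell of $M$ of depth $d$. By Lemma~\ref{Lem:Cells}(2), only finitely many pairs $(A,B)$ arise in this way. We show that for each such pair and each $g'\in gM_d$, there is $\sigma_0\in M_d$ with
\begin{equation}\label{Eq:Reject}
g'\sigma_0\theta'B\not\subseteq\fX\qquad\text{for all }\theta'\in A.
\end{equation}
Since $M_dA\subseteq A$, this property persists when $\sigma_0$ is multiplied on the right by a member of $M_d$. Treating the pairs in turn then proves the lemma.

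Apply Proposition~\ref{Prop:Amalg} to $\theta$ and $b$, obtaining $W$ and $\eta\in A$. The image of every member of $A$ or of $C$ is contained in $W$. Fix $m\in M_b$, and take $\sigma\in M_d$ with $\sigma[W]\subseteq\im(\eta m)$. We have $\eta m\in A$ by Lemma~\ref{Lem:Cells}(3). So $\eta m\equiv_d\theta$, and therefore $\eta mB\subseteq C$. For $\zeta\in C$, we can write $\sigma\zeta=\eta m\zeta'$ with $\zeta'\in\cR$. As $\sigma\zeta\in C$, Lemma~\ref{Lem:Cells}(3) gives $\zeta'\in B$. Thus $\sigma C\subseteq\eta mB$. By our assumption, $g'\eta mB\not\subseteq\fX$, and this holds for every $m\in M_b$.

Finally, take $\sigma_0\in M_d$ with $\sigma_0[W]\subseteq\im(\eta)$. For $\theta'\in A$, we can write $\sigma_0\theta'=\eta m$ with $m\in M$. Since $\eta m\in A=[\eta]_b$, we have $m\in[\id]_b=M_b$. This proves \eqref{Eq:Reject}.
\end{proof}

\subsection{The theorems of Silver and Ellentuck}

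As in \cite[Chapter~4]{Todorcevic}, call $\fX\subseteq\cR$ \emph{$M$-Baire} if for every $g\in M$ and every cell $C$, there are $m\in M$ and a cell $B$ such that $\lh(B)\geq\lh(C)$, $mB\subseteq C$, and $gmB$ is $\fX$-monochromatic. Call $\fX$ \emph{$M$-meager} if $gmB$ can always be taken disjoint from $\fX$.

\begin{theorem}\label{Thm:Space}
The pair $(\cR,M)$ is a Ramsey space. That is, the $M$-Baire sets are exactly the completely Ramsey sets, the $M$-meager sets are exactly the Ramsey null sets, and the completely Ramsey sets are closed under the Souslin operation.
\end{theorem}

\begin{proof}
Completely Ramsey sets are clearly $M$-Baire, and Ramsey null sets are $M$-meager. Let $\fX$ be $M$-Baire, and fix $g\in M$ and a cell $C$ of depth $d$. By Lemmas~\ref{Lem:Settle} and~\ref{Lem:Fusion}, some $g'\in gM_d$ settles every cell of depth at least $d$, both for $\fX$ and for its complement. Let $\fU_0$ be the union of the cells $A$ with $g'A\subseteq\fX$, and $\fU_1$ the union of those with $g'A\cap\fX=\emptyset$. By Proposition~\ref{Prop:Open}, there is $h\in M_d$ such that $hC$ is monochromatic for both of these open sets. Since $\fX$ is $M$-Baire, there are $m$ and $B$ such that $\lh(B)\geq\lh(C)$, $mB\subseteq C$, and $g'hmB$ is $\fX$-monochromatic. The cell of length $\lh(B)$ containing $hmB$ has depth at least $d$, so it is contained in $\fU_0$ or $\fU_1$. Hence $hC$ meets one of these sets and is contained in it. So $g'hC$ is $\fX$-monochromatic, and $\fX$ is completely Ramsey. An $M$-meager set in addition contains no basic set, so it is Ramsey null.

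For the Souslin operation we use the standard envelope argument, as in \cite[Chapter~4]{Todorcevic}. Let $\fX_s$, $s\in\omega^{<\omega}$, be completely Ramsey, and put
\[
\fY_s=\bigcup_{s\subseteq x\in\omega^\omega}\ \bigcap_{n<\omega}\fX_{x|_n}.
\]
We must show that $\fY_\emptyset$ is completely Ramsey. Fix $g\in M$ and a cell $C$ of depth $d$, and enumerate $\omega^{<\omega}$ as $(s_i)_{i<\omega}$. By Lemmas~\ref{Lem:Settle} and~\ref{Lem:Fusion}, there is $g'\in gM_d$ which settles each cell $A$ of depth at least $d$ for $\cR\setminus\fY_{s_i}$, for all $i\leq\lh(A)$. It suffices to show that $g'^{-1}\fY_\emptyset$ is completely Ramsey. Replacing all sets by their preimages under $g'$, we may assume that $g'=\id$.

Let $\Phi_s=\fX_s\cap\overline{\fY_s}$, where the closure is taken in the topology of pointwise convergence, and let $\fN_s=\Phi_s\setminus\bigcup_j\Phi_{s^\frown j}$. These sets are completely Ramsey by Theorem~\ref{Thm:Borel}. As $\fY_s=\bigcup_j\fY_{s^\frown j}$ and $\fY_t\subseteq\Phi_t$ for all $t$, the set $\fN_s$ is disjoint from $\fY_s$. Suppose that $\fN_{s_i}$ contains a basic set $mB$. Shrinking $B$, we may assume $\lh(B)\geq\max(i,d)$. The cell $A\supseteq mB$ of length $\lh(B)$ is settled, so it avoids $\fY_{s_i}$. Being open, $A$ also avoids $\overline{\fY_{s_i}}$, contrary to $mB\subseteq\Phi_{s_i}$. Thus every $\fN_s$ is Ramsey null, and so is $\fN=\bigcup_s\fN_s$.

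If $\eta\in\Phi_\emptyset\setminus\fN$, we can recursively find $x\in\omega^\omega$ with $\eta\in\Phi_{x|_n}$ for all $n$. Hence $\Phi_\emptyset\setminus\fN\subseteq\fY_\emptyset\subseteq\Phi_\emptyset$, and $\fY_\emptyset$ is completely Ramsey.
\end{proof}

\begin{theorem}\label{Thm:Binary}
In the setting of Theorem~\ref{Thm:GP}, suppose that the language of $\bK$ is binary.
\begin{enumerate}
\item The conclusion of Theorem~\ref{Thm:GP} holds for all finite Souslin-measurable colorings.
\item There is a recurrent big Ramsey structure $\bD$ for $\bK$, bi-embeddable with $\bK^*$, such that $\emb(\bD,\bD)$ is a topological Ramsey space. That is, a subset is completely Ramsey iff it has the Baire property in the Ellentuck topology, and Ramsey null iff it is meager in that topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bD$ from Theorem~\ref{Thm:Local}. By Theorems~\ref{Thm:Borel} and~\ref{Thm:Space}, Souslin-measurable subsets of $\cR$ are completely Ramsey. Continuous preimages of Souslin-measurable sets are Souslin-measurable, so the proof of Theorem~\ref{Thm:GP} gives (1).

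For (2), let $\Theta=\bD$, and let topological terms refer to the Ellentuck topology. If $C$ is a cell of length $k$, then $gC=\bigcup_{\zeta\in C}g\zeta M_k$ by Lemma~\ref{Lem:Cells}(3), so $gC$ is open. Every nonempty open subset of $gC$ contains a set $g\zeta M_n=g\zeta[\id]_n$ with $\zeta\in C$ and $n\geq k$. It follows that open sets are $M$-Baire and nowhere dense sets are $M$-meager. By Theorems~\ref{Thm:Borel} and~\ref{Thm:Space}, meager sets are Ramsey null and sets with the Baire property are completely Ramsey. Conversely, since the basic sets form a base, a completely Ramsey set has nowhere dense boundary, and a Ramsey null set is nowhere dense.
\end{proof}

In the following corollary, $\demb$ denotes the set of diary embeddings, as in \cite{DZ}.

\begin{cor}\label{Cor:Diary}
The limit of every finitely constrained binary free amalgamation class is coded by a diary $\Gamma$ with the following property. Every finite coloring of $\demb(\Gamma,\Gamma)$ with the Ellentuck Baire property is constant on $h\circ\demb(\Gamma,\Gamma)$ for some $h\in\demb(\Gamma,\Gamma)$.
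\end{cor}

\begin{proof}
By \cite[Definition~4.11 and Theorem~4.12]{DZ}, a diary coding the limit is encoded, on its set of coding nodes, by a recurrent big Ramsey structure in a finite language. Each substructure of an encoding again encodes a diary, and embeddings between encodings correspond to diary embeddings \cite[Proposition~4.6 and Definition~4.11]{DZ}. Let $\Gamma$ be the diary encoded by the structure $\bD$ of Theorem~\ref{Thm:Binary}(2).
\end{proof}

\section{Optimality of the binary hypothesis}\label{Sec:Opt}

Let $\bH$ be the \fr limit of the class of finite $3$-uniform hypergraphs.

\subsection{A big Ramsey structure for $\bH$}

The big Ramsey degrees of $\bH$ are finite by \cite{Hyper}, and a description of them by diaries has been announced in \cite{HKZ}. We only need a canonizing expansion, which can be read off from the proof of the upper bounds.

Let $T$ be the tree of graphs whose vertex set is a natural number, ordered by end-extension, and write $|A|$ for the number of vertices of $A\in T$. For $\ell<|A|$, the \emph{row} $A_\ell\in2^\ell$ records the neighbors of $\ell$ below $\ell$. In $T$ and in $2^{<\omega}$, let $\wedge$ denote the longest common initial segment. For a tuple $\bar A=(A^0,\dots,A^{j-1})$ from $T$, let $L(\bar A)$ be the least set which contains every $|A^a\wedge A^b|$, including $a=b$, and which contains $|A^a_\ell\wedge A^b_{\ell'}|$ whenever it contains $\ell<|A^a|$ and $\ell'<|A^b|$. The \emph{normal form} of $\bar A$ is obtained by restricting each $A^a$ to the vertices in $L(\bar A)$ and renumbering them in increasing order. The following consequence of Milliken's theorem is the case $\sigma=(1,2,1,1,\dots)$ of the results of Hu \cite[Section~3]{Hu}, which build on \cite{Hyper}.

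\begin{fact}\label{Fact:NF}
The normal form of $\bar A$ determines the normal form of each subtuple $\bar A'$, as well as the position of $L(\bar A')$ inside $L(\bar A)$. Given finitely many normal forms and a finite coloring of the tuples having these forms, there is an injection $z\colon T\to T$, preserving all normal forms, such that for each such tuple $\bar A$ the color of $z\bar A$ depends only on the normal form of $\bar A$.
\end{fact}

\begin{lemma}\label{Lem:Hyper}
$\bH$ has a canonizing expansion in a finite language.
\end{lemma}

\begin{proof}
Make $T$ a hypergraph by declaring $\{A,B,C\}$ a hyperedge when $|A|<|B|<|C|$ and $\{|A|,|B|\}$ is an edge of $C$. This depends only on normal forms. Let $\psi$ embed $T$ into $\bH$. Enumerate $\bH$ by $\omega$ and, following \cite{Hyper}, let $\phi(v)$ be the graph on $2v+1$ with edges $\{2i,2j+1\}$ and $\{2i+1,2j+1\}$ for each hyperedge $\{i,j,v\}$ with $i<j<v$. Then $\phi$ embeds $\bH$ into $T$.

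In the graphs $\phi(v)$, rows at even levels are zero, and two incomparable rows first differ at an even position. So for a tuple $\bar A$ from $\im(\phi)$, the set $L(\bar A)$ is generated in three rounds. The first adds the levels $|A^a\wedge A^b|$. The second adds the lengths of meets of rows at those levels. Each of these comes from at most six entries of $\bar A$, and the new ones are even. The third adds the position of the first $1$ in a row at a level of the first round, when this position lies below an even level of the second round. The new levels again produce only shorter zero rows, so the process stops.

Each member of $L(\bar A)$ therefore belongs to $L(\bar A')$ for a subtuple $\bar A'$ of length $9$. Consequently, the tuples of a given length from $\im(\phi)$ have finitely many normal forms. Moreover, the order of two members of $L(\bar A)$, and their adjacency in a given $A^a$, can be read from the normal form of a subtuple of length $19$. So these subtuples determine the normal form of $\bar A$.

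Expand $\bH$ by one $19$-ary relation for each normal form of a $19$-tuple $\phi\bar v$. Given a finite coloring $c$ of $j$-tuples from $\bH$, apply Fact~\ref{Fact:NF} to $c\psi$ and the normal forms of $j$-tuples from $\im(\phi)$. Then $e=\psi z\phi$ belongs to $\emb(\bH,\bH)$, and $ce$ is canonical over $\emptyset$.
\end{proof}

\subsection{An Ellentuck-open set which is not Ramsey}

\begin{theorem}\label{Thm:Hyper}
The generic $3$-uniform hypergraph has a recurrent big Ramsey structure in a finite relational language. For every such structure $\bH^*$, the monoid $S=\emb(\bH^*,\bH^*)$ has an Ellentuck-open subset which neither contains nor avoids any set $g\circ S$ with $g\in S$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{Lem:Hyper} and Corollary~\ref{Cor:Exists}. Given $\bH^*$, take $\bD$ from Theorem~\ref{Thm:Local} and embeddings $\iota\colon\bD\to\bH^*$ and $\beta\colon\bH^*\to\bD$. As in Section~\ref{Sec:Local}, we take the universe of $\bH^*$ to be $\omega$, so that all embeddings among these structures are increasing. Let $\cR=\emb(\bH^*,\bD)$ and $S_1=\{h\in S:h(0)=0\}$, and write $\mathfrak c=2^{\aleph_0}$.

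\begin{claim}
There is $P\subseteq S$ of size $\mathfrak c$ such that $|gP\cap\eta S_1|\leq1$ for all $g,\eta\in S$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{Lem:Definable}, the number $N$ of types over $\zeta(0)+1$ realized by pairs from $\im(\zeta)$ is the same for all $\zeta\in\cR$. Choose $t$ with $2^t>N$. The \emph{pattern} of a pair $(x,y)$ from $\bD$ is the set of $w<t$ such that $\{w,x,y\}$ is a hyperedge. The Polish space $Z=\{\zeta\in\cR:\zeta(0)\geq t\}$ is nonempty by recurrence. For $p\subseteq t$, let $G_p$ be the open set of $(\zeta,\zeta')\in Z^2$ such that some pair in $\im(\zeta)\times\im(\zeta')$ has pattern $p$.

To see that $G_p$ is dense, fix $\zeta,\zeta'\in Z$ and $k<\omega$, and let $n$ exceed $\zeta(k)$ and $\zeta'(k)$. By the extension property of $\bH$, there are copies $X,X'$ of $\bH$ in $\bD$ such that $X\cap X'=\{0,\dots,n-1\}$ and every pair in $(X\setminus n)\times(X'\setminus n)$ has pattern $p$. By local recurrence, choose $m,m'\in M_n$ with images in $X$ and $X'$, respectively. Then $(m\zeta,m'\zeta')\in G_p$, and these embeddings agree with $\zeta$ and $\zeta'$ on $k+1$.

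Thus $G=\bigcap_{p\subseteq t}G_p$ is open and dense. It avoids the diagonal because $2^t>N$, so $Z$ has no isolated points. By Mycielski's theorem \cite[Theorem~19.1]{Kechris}, there is a Cantor set $P_0\subseteq Z$ all of whose pairs of distinct members lie in $G$. Put $P=\iota P_0$. Suppose that $g\iota\zeta$ and $g\iota\zeta'$ belong to $\eta S_1$ for distinct $\zeta,\zeta'\in P_0$. Then $g\iota[t]$ lies below $g\iota\zeta(0)=\eta(0)$, and pairs from $\im(\eta)$ realize at least $2^t$ types over $g\iota[t]$. Applying $\beta$, we find that pairs from $\im(\beta\eta)$ realize more than $N$ types over $\beta\eta(0)+1$, a contradiction.
\end{proof}

There is also $Q\subseteq S$ of size $\mathfrak c$ such that the sets $\eta S$, $\eta\in Q$, are pairwise disjoint. Indeed, make $2^{<\omega}$ a hypergraph in which three nodes form a hyperedge iff their lengths do so in $\bH$, and embed it into $\bH$. The branches give $\mathfrak c$ copies of $\bH$ with pairwise finite intersections, and each contains the image of a member of $S$.

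Enumerate $S$ as $(g_\xi)_{\xi<\mathfrak c}$. We recursively choose $\eta_\xi,\zeta_\xi\in g_\xi S$. First take $\eta_\xi\in g_\xi Q$ such that $\eta_\xi S$ contains no $\zeta_\nu$ with $\nu<\xi$. Then use the claim to take $\zeta_\xi\in g_\xi P$ outside $\bigcup_{\nu\leq\xi}\eta_\nu S_1$. In each case fewer than $\mathfrak c$ candidates are excluded. The Ellentuck-open set $\bigcup_{\xi<\mathfrak c}\eta_\xi S_1$ contains every $\eta_\xi$ and no $\zeta_\xi$.
\end{proof}

Ellentuck's route to Silver's theorem is therefore unavailable on these monoids. The set just constructed uses a well-ordering of the continuum, however, and gives no information about analytic colorings.

\begin{que}
Does Theorem~\ref{Thm:GP} hold for Souslin-measurable colorings in every arity?
\end{que}

Finiteness of the expanded language was used to reduce types to $r$-tuples, most importantly in Lemmas~\ref{Lem:Good} and~\ref{Lem:Cells}. Big Ramsey structures in languages of unbounded arity are constructed in \cite{Hu}.

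\begin{que}
Does Theorem~\ref{Thm:GP} hold for recurrent big Ramsey structures in infinite languages?
\end{que}

\end{document}
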